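\documentclass[journal,onecolumn]{IEEEtran}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}[section]

\newcommand{\ma}{\mathcal}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Improved Upper Bounds For Frameproof Codes\\ and Cover-Free Families}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a $w$-frameproof code, no coalition of $w$ users can forge the fingerprint of another user. We prove that, for large $w$, the rate of such a code over any alphabet of size $q$ is at most $\frac{5}{16}(q-1)\log_q w/w^2$. Shangguan, Wang, Ge and Miao obtained the leading constant $4$. The best previous constant, $2$, comes from the 1982 bound of D'yachkov and Rykov for cover-free families, and we improve that bound by the same factor $6.4$. We also improve Blackburn's bound $1/w$ by a constant factor whenever $q/w$ is bounded. The proof combines a coupling argument with a linear programming estimate. The logarithmic gap to the known lower bound remains open.
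\end{abstract}

\begin{IEEEkeywords}
Fingerprinting, frameproof code, cover-free family, spread distribution, linear programming bound
\end{IEEEkeywords}

\section{Introduction}

A distributor of digital data can mark each copy with a fingerprint, which is a word of length $N$ over an alphabet of size $q$. Users who pool their copies can assemble a new word by taking each symbol from one of their own fingerprints. Boneh and Shaw \cite{BS} defined frameproof codes to guarantee that a small coalition never obtains the fingerprint of an innocent user in this way. The basic question is how many users such a code can serve.

\subsection{Previous work}

An $(N,n,q)$ code is a set $\ma{C}\subseteq\{1,\ldots,q\}^N$ of $n$ words. It is \emph{$w$-frameproof} if, given a codeword and at most $w$ other codewords, there is always a coordinate in which the first differs from all the others. Write $M_{w,N}(q)$ for the largest possible $n$, and define the rate
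$$\alpha_{w,q}=\limsup_{N\to\infty}\frac1N\log_q M_{w,N}(q).$$
A family of sets is \emph{$w$-cover-free} if no member lies in the union of at most $w$ others. The following three upper bounds are the ones we compare with. In each, $o(1)$ refers to $w\to\infty$.

\begin{theorem}[Blackburn \cite{BL}]\label{blackburn}
For all $q,w\ge2$ we have $\alpha_{w,q}\le 1/w$.
\end{theorem}

\begin{theorem}[Shangguan, Wang, Ge and Miao \cite{SWGM}]\label{swgm}
An $(N,n,q)$ $w$-frameproof code satisfies
$$n\le\left(\frac{eq}{q-1}\binom w2\right)^{\lceil N(q-1)/\binom w2\rceil}+w.$$
Hence $\alpha_{w,q}\le(4+o(1))(q-1)\log_q w/w^2$.
\end{theorem}

\begin{theorem}[D'yachkov and Rykov \cite{DR}]\label{dr}
If $f(t,w)$ is the largest size of a $w$-cover-free family on $t$ points, then
$$\limsup_{t\to\infty}\frac{\ln f(t,w)}{t}\le(2+o(1))\frac{\ln w}{w^2}.$$
\end{theorem}

Ruszink\'o \cite{Ru} and F\"uredi \cite{Fu} gave short proofs of Theorem \ref{dr} with larger constants. Through Lemma \ref{reduction} below, Theorem \ref{dr} replaces the constant $4$ in Theorem \ref{swgm} by $2$; see also Vorob'ev \cite{Vo} for $q$-ary bounds. To our knowledge the constant $2$ has not been lowered before.

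In the other direction, random codes give $\alpha_{w,q}=\Omega(1/w^2)$ for fixed $q$ \cite{DDRV,EFF,SWGM,Vo}. Whether the factor $\ln w$ is needed is an open problem, see \cite{We}. The related question of when a binary code can have more words than coordinates, also studied in \cite{SWGM}, was settled asymptotically by Huang and Liu \cite{HL}; see also \cite{HZ}.

\subsection{Main results}

We show that there is an absolute constant $K$ such that, for all large $w$ and all $q$ and $N$, an $(N,n,q)$ $w$-frameproof code has
$$n\le w^{\frac{5(q-1)N}{16w^2}+K}.$$
Likewise, the constant $2$ in Theorem \ref{dr} can be replaced by $0.312$. For $q\ge w$ we obtain an explicit improvement of Theorem \ref{blackburn}. For example, $\alpha_{w,w}\le0.312/w$ and $\alpha_{w,2w}\le0.52/w$ for large $w$.

The usual argument covers a member $A$ of a large family by cutting it into small pieces, each of which lies in another member. But a member containing a prescribed piece $S$ also contains a further part $X$ of $A$, which we cannot prescribe. We use both parts. A linear programming estimate makes $X$ large. A coupling argument, which is the main new step, then places the prescribed pieces on the points missed by all the sets $X$, although each $X$ depends on its piece.

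Section II collects the tools. Section III states the bounds and derives those for codes from a theorem on cover-free families. That theorem is proved in Section IV, and Section V discusses what remains open.

\section{Preliminaries}

We begin with the standard passage from codes to sets.

\begin{lemma}\label{reduction}
Let $w\ge2$. An $(N,n,q)$ $w$-frameproof code yields
\begin{enumerate}
\item[(a)] a $w$-cover-free family of $n$ sets of size $N$ on $qN$ points;
\item[(b)] a $(w-1)$-cover-free family of $n-1$ sets on $(q-1)N$ points.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), take the sets $F_{\vec c}=\{(i,c_i):1\le i\le N\}$. For (b), fix a codeword $\vec d$ and take the sets $F_{\vec c}\setminus F_{\vec d}$ with $\vec c\ne\vec d$. If one of them were covered by at most $w-1$ others, adding $F_{\vec d}$ would contradict (a).
\end{proof}

Entropy $H$, mutual information $I$ and relative entropy $\mathrm{KL}$ are measured in nats. For a vector $a$ and a set $S$ we write $a(S)=\sum_{i\in S}a_i$. For a family $\ma G$ we write $\ma G_T=\{B\in\ma G:T\subseteq B\}$. We put $z_+=\max\{z,0\}$.

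\begin{definition}
A random set is \emph{binomial} if it contains its points independently, not necessarily with equal probabilities. A random set $X$ is \emph{$\rho$-spread} if $\Pr[Q\subseteq X]\le\rho^{|Q|}$ for every set $Q$.
\end{definition}

We will obtain spread sets by passing to an extremal subfamily $\ma G_T$, as in \cite{ALWZ,KZ}. The second moment computation in the next lemma is of the kind used in \cite{MNSZ}.

\begin{lemma}\label{spread}
Let $X$ be a $\rho$-spread subset of a finite set, with $|X|\le s$ always.
\begin{enumerate}
\item[(a)] If $D$ is independent of $X$ and binomial with all probabilities equal to $\eta\in(0,1)$, then $\mathrm{KL}(D\cup X\,\|\,D)\le\rho s/\eta$.
\item[(b)] For every random variable $W$, we have $\sum_i\E\big[\Pr[i\in X\mid W]^2\big]\le I(X;W)+e\rho s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $X''$ be an independent copy of $X$. For $L\ge1$,
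\begin{equation}\label{mgf}
\E L^{|X\cap X''|}\le\E\sum_{Q\subseteq X}(L-1)^{|Q|}\rho^{|Q|}\le e^{L\rho s}.
\end{equation}
The law of $D\cup X$ has density $Y\mapsto\E[\eta^{-|X|}\mathbf 1_{X\subseteq Y}]$ with respect to the law of $D$. The second moment of this density is $\E\eta^{-|X\cap X''|}$. By Jensen's inequality its logarithm bounds the relative entropy, so (a) follows from \eqref{mgf}.

For (b), let $X'$ be a conditionally independent copy of $X$ given $W$. The sum in question is $\E|X\cap X'|$. The variational inequality $\E_P f\le\mathrm{KL}(P\|P')+\ln\E_{P'}e^f$ gives
$$\E|X\cap X'|\le I(X;X')+\ln\E e^{|X\cap X''|}.$$
Now use $I(X;X')\le I(X;W)$ and \eqref{mgf}.
\end{proof}

The next lemma is the coordinate by coordinate coupling of Marton \cite{Ma}.

\begin{lemma}\label{marton}
Let $P$ be a random subset of a finite ordered set, let $Y$ be a random variable, and let $p_i\in[0,1]$. Put $\pi_i=\Pr[i\in P\mid Y,P_{<i}]$, where $P_{<i}$ is the part of $P$ preceding $i$. Then $(P,Y)$ can be coupled with a binomial set $\tilde P$, which has probabilities $p_i$ and is independent of $Y$, so that
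$$\E|P\setminus\tilde P|=\sum_i\E(\pi_i-p_i)_+,\qquad \E|\tilde P\setminus P|=\sum_i\E(p_i-\pi_i)_+.$$
\end{lemma}

\begin{proof}
Take independent uniform variables $U_i\in[0,1]$, independent of $Y$. Going through the points in order, put $i$ in $P$ if $U_i\le\pi_i$, and put it in $\tilde P$ if $U_i\le p_i$.
\end{proof}

\section{The upper bounds}

Let $u_0=1.3499\ldots$ be the positive root of $u(1-e^{-u})=1$. For $0<u\le u_0$ define
$$\mu_u=e^{-u}(1-u+ue^{-u})\ge0,\qquad c_u=u^2e^{-u}\left(1-\frac{e^{-u}}2\right)^3>0.$$
At the endpoint we have
$$\mu_{u_0}=0,\qquad c_{u_0}=\frac{(u_0-1)(u_0+1)^3}{8u_0^2}=0.3115\ldots.$$

\begin{theorem}\label{cff}
For every $u\in(0,u_0]$ and $\epsilon>0$ there are $w_0$ and $K$ with the following property. If $w\ge w_0$ and $\ma F$ is a $w$-cover-free family on $t$ points whose members have size at most $N$, then
$$\log_w|\ma F|\le(1+\epsilon)\left(\mu_u\frac Nw+c_u\frac t{w^2}\right)+K.$$
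In particular, there are absolute constants $w_0$ and $K$ such that $\log_w f(t,w)\le0.312\,t/w^2+K$ for all $w\ge w_0$ and all $t$.
\end{theorem}

The proof is given in Section IV. We first deduce the bounds for codes.

\begin{theorem}\label{small}
There are absolute constants $w_0$ and $K$ such that, for all $w\ge w_0$, $q\ge2$ and $N\ge1$, every $(N,n,q)$ $w$-frameproof code satisfies
$$n\le w^{\frac{5(q-1)N}{16w^2}+K}.$$
Consequently $\alpha_{w,q}\le\frac5{16}(q-1)\log_qw/w^2$.
\end{theorem}

\begin{proof}
Lemma \ref{reduction}(b) and Theorem \ref{cff} give $n-1\le(w-1)^{0.312(q-1)N/(w-1)^2+K}$. For large $w$ we have $0.312/(w-1)^2\le5/(16w^2)$, so it suffices to increase $K$ by one.
\end{proof}

\begin{theorem}\label{large}
For $0<z\le1$ put $\varphi(z)=e^{-u}+\frac u2e^{-2u}$, where $u>0$ solves $u(1-e^{-u}/2)^2=z$. Then, as $w\to\infty$, uniformly for $q\ge w$,
$$\alpha_{w,q}\le\frac{\varphi(w/q)+o(1)}w.$$
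\end{theorem}

\begin{proof}
The function $u(1-e^{-u}/2)^2$ is increasing, and its value at $u_0$ is $(u_0+1)^2/(4u_0)>1$. So the solution $u$ lies in $(0,u_0]$, and substitution gives $\mu_u+c_u/z=\varphi(z)$.

For each fixed $u$, Lemma \ref{reduction}(a), Theorem \ref{cff} and $\log_qn\le\log_wn$ give
$$w\alpha_{w,q}\le(1+o(1))(\mu_u+c_uq/w).$$
Fix $\epsilon>0$. By continuity and compactness, there is a finite set of values of $u$ over which the minimum of $\mu_u+c_u/z$ is at most $\varphi(z)+\epsilon$ for every $z\in[\epsilon,1]$. This handles $w/q\ge\epsilon$. If $w/q<\epsilon$, then $u\le4\epsilon$ and $\varphi(w/q)\ge1-4\epsilon$, so Theorem \ref{blackburn} gives $w\alpha_{w,q}\le\varphi(w/q)+4\epsilon$.
\end{proof}

\begin{remark}
Theorem \ref{small} lowers the leading constant of Theorem \ref{swgm} by a factor of $12.8$, and the one obtained from Theorem \ref{dr} by a factor of $6.4$. For $q\ge w$ and large $w$, the best of the three earlier bounds is $1/w$, whereas $\varphi(z)<1$ for every $z>0$. Some values are shown in Table I.
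\end{remark}

\begin{table}[ht]
\centering
\caption{Upper bounds on $w\alpha_{w,q}$ for large $w$}
\begin{tabular}{|l|l|l|l|l|l|l|}
\hline
$q/w$ & 1/4 & 1/2 & 1 & 2 & 4 & 10\\\hline
Theorems \ref{blackburn}--\ref{dr} (limit) & 0.5 & 1 & 1 & 1 & 1 & 1\\\hline
Theorems \ref{small} and \ref{large} & 0.079 & 0.157 & 0.312 & 0.520 & 0.693 & 0.847\\\hline
\end{tabular}
\end{table}

\begin{remark}
In the language of group testing, Theorem \ref{cff} says that for large $w$ a $w$-disjunct matrix with $n$ columns has at least $3.2\,w^2(\log_wn-K)$ rows. Theorem \ref{dr} gives the leading constant $1/2$.
\end{remark}

\section{Proof of the bound for cover-free families}

Fix $u$ and $\epsilon$, and suppose that Theorem \ref{cff} fails. Then there is a sequence of counterexamples along which $w\to\infty$, $\kappa:=\log_w|\ma F|\to\infty$ and
$$\kappa>(1+\epsilon)(\mu_uN/w+c_ut/w^2).$$
All asymptotic notation in this section refers to this sequence, and all statements are made for its sufficiently late terms. Implied constants depend only on $u$ and $\epsilon$. In particular $t=O(w^2\kappa)$, so for every $j\ge0$,
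\begin{equation}\label{binom}
\binom tj\le\frac{t^j}{j!}\le w^{2j}e^{t/w^2}=w^{2j}e^{O(\kappa)}.
\end{equation}
Choose a constant $\delta\in(0,1/4)$ so small that $w'=(1-3\delta)w$ satisfies
\begin{equation}\label{slack}
\mu_uN/w'+c_ut/w'^2\le(1-\delta)\kappa.
\end{equation}
Choose a constant $M\ge1$ with $t\le\delta^2Mw^2\kappa$, and put
$$\lambda=4e^u,\qquad\gamma=\frac{\delta}{10\lambda},\qquad\rho=w^{-\gamma/(2M)}.$$
We reach a contradiction through four lemmas.

\subsection{Reducing the family}

The first lemma uses the counting of own subsets, as in \cite{EFF,Fu,SWGM}, and the removal of large members, as in \cite{DR,Ru}.

\begin{lemma}\label{clean}
There is a family $\ma F'$ of at least $w^\kappa/2$ sets on the same ground set such that every $A\in\ma F'$ has the following properties.
\begin{enumerate}
\item[(a)] $|A|\le N$ and $\delta w\kappa/4<|A|=O(w\kappa)$.
\item[(b)] $|A\cap B|\le M\kappa$ for every other $B\in\ma F'$.
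\item[(c)] Any collection of at most $w'$ other members of $\ma F'$ leaves more than $\delta w\kappa/4$ points of $A$ uncovered.
\end{enumerate}
\end{lemma}

\begin{proof}
Select members of $\ma F$ one at a time, as long as some member adds more than $t/(\delta w)$ points to their union $U$. At most $\delta w$ members are selected. Discard them. Also discard every member that has a subset of size at most $\kappa/3$ lying in no other member. By \eqref{binom}, there are at most $w^{2\kappa/3}e^{O(\kappa)}$ of these. At least $w^\kappa/2$ members remain.

Let $A$ be one of them. Start from $A\setminus U$, which has at most $t/(\delta w)\le\delta Mw\kappa$ points. While another member of $\ma F$ contains more than $M\kappa$ of the current points, delete those points. After at most $\delta w$ steps we reach a set $A'$ that meets every member of $\ma F\setminus\{A\}$ in at most $M\kappa$ points.

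The set $A\setminus A'$ is covered by at most $2\delta w$ other members of $\ma F$. Any subset of $A$ with at most $\delta w\kappa/4$ points is covered by at most $\delta w$ other members, as we see by cutting it into pieces of size at most $\kappa/3$. Since $\ma F$ is $w$-cover-free, at most $w'$ other members must leave more than $\delta w\kappa/4$ points of $A'$ uncovered. In particular $|A'|>\delta w\kappa/4>M\kappa$, so the sets $A'$ are distinct. They form $\ma F'$.
\end{proof}

\subsection{A covering lemma}

\begin{definition}
A \emph{trial} for $A\in\ma F'$ is a random pair $(S,X)$ of subsets of $A$ such that
\begin{itemize}
\item (T1) $S$ is binomial, with all probabilities at most $1/(\gamma w)$;
\item (T2) $|X|\le M\kappa$, and $X$ is $\rho$-spread conditionally on each value of $S$;
\item (T3) with probability at least $1-\kappa^{-1/2}$, the set $S\cup X$ lies in a member of $\ma F'\setminus\{A\}$.
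\end{itemize}
Its \emph{profile} is the pair of vectors $\sigma_i=\Pr[i\in S]$ and $\nu_i=\Pr[i\in X]$, $i\in A$.
\end{definition}

Independent repetitions of a trial would leave about $\sum_ie^{-w'(\sigma_i+\nu_i)}$ points uncovered. The next lemma does better, because it avoids spending the sets $S$ on points that are already covered.

\begin{lemma}\label{cover}
Let $(\sigma,\nu)$ be a convex combination of profiles of trials for $A$. Then some collection of at most $w'$ members of $\ma F'\setminus\{A\}$ leaves at most
$$\sum_{i\in A}\big(e^{-w'\nu_i}-w'\sigma_i\big)_++o(w\kappa)$$
points of $A$ uncovered. The error term is uniform in $A$ and $(\sigma,\nu)$.
\end{lemma}

\begin{proof}
Put $G=\lceil\ln^2w\rceil$, $r=\lfloor w'/G\rfloor$ and $\eta=G^{-2}$. Note that $\rho G^C\to0$ for every constant $C$. Fix an order on $A$. We use $G$ groups of $r$ trials and proceed in four steps.

\emph{Step 1: choosing the trials.} Draw $r$ trials independently according to the coefficients of the convex combination. Let $\sigma'$ and $\nu'$ be $G$ times the sums of their profile vectors. Every profile vector has entries at most $\rho$ and sum $O(\kappa)$. A variance bound and Cauchy--Schwarz give
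$$\E\sum_i|\nu'_i-Gr\nu_i|\le G\sum_i\sqrt{r\rho\nu_i}=O(w\kappa\sqrt{G\rho}),$$
and likewise for $\sigma'$. So we can fix trials $(S_j,X_j)$, $1\le j\le r$, for which
\begin{equation}\label{approx}
\sum_i\big(|\sigma'_i-w'\sigma_i|+|\nu'_i-w'\nu_i|\big)=o(w\kappa).
\end{equation}

\emph{Step 2: one group.} Run these $r$ trials independently. Let $D\subseteq A$ be an independent binomial set with all probabilities $\eta$, and put
$$P=\bigcup_jS_j,\qquad Y=D\cup\bigcup_jX_j.$$
The set $P$ is binomial. Since $\sigma'_i\le1/\gamma$, its probabilities $p_i$ satisfy $Gp_i\ge\sigma'_i-O(1/G)$.

We claim that $Y$ says little about $P$. By the chain rule and independence,
$$I(P;Y)\le\sum_jI(S_j;Y\mid S_1,\ldots,S_{j-1})\le\sum_jI\big(S_j;D\cup X_j,(S_k,X_k)_{k\ne j}\big)=\sum_jI(S_j;D\cup X_j).$$
The $j$-th term is at most the average, over $S_j$, of the relative entropy of the conditional law of $D\cup X_j$ with respect to the law of $D$. Hence (T2) and Lemma \ref{spread}(a) give $I(P;Y)\le rM\kappa\rho/\eta=O(w\kappa G\rho)$.

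Let $\pi_i=\Pr[i\in P\mid Y,P_{<i}]$. As $P$ is binomial, the chain rule and Pinsker's inequality give $2\sum_i\E(\pi_i-p_i)^2\le I(P;Y)$. By Lemma \ref{marton}, the group can be coupled with a binomial set $\tilde P$, which has probabilities $p_i$ and is independent of $Y$, so that
\begin{equation}\label{firstcoupling}
\E|\tilde P\setminus P|\le\sqrt{|A|\,I(P;Y)}=o(w\kappa/G).
\end{equation}

\emph{Step 3: the targets.} Run $G$ independent copies of the group, and let $Y_1,\ldots,Y_G$ be their sets $Y$. Let $R$ be the set of points of $A$ missed by all $Gr$ sets $X_j$. Let $R_\ell\supseteq R$ be the set missed by all the $X_j$ outside group $\ell$. The probability $\theta_i=\Pr[i\in R_\ell]$ is positive, does not depend on $\ell$, and satisfies
$$\theta_i\le e^{-(1-1/G)\nu'_i}\le e^{-\nu'_i}+O(1/G).$$
Independently give each point $i$ at most one label from $\{1,\ldots,G\}$, each label having probability $f_i=\min\{1/G,p_i/\theta_i\}$. Let $V_\ell$ be the set of points with label $\ell$, and put $T_\ell=V_\ell\cap R_\ell$. Then $T_\ell$ is independent of $Y_\ell$. Every labelled point of $R$ lies in some $T_\ell$, so
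\begin{equation}\label{unlabelled}
\E\Big|R\setminus\bigcup_\ell T_\ell\Big|\le\sum_i\theta_i(1-Gf_i)=\sum_i(\theta_i-Gp_i)_+\le\sum_i(e^{-\nu'_i}-\sigma'_i)_++o(w\kappa).
\end{equation}

We next show that $T_\ell$ is close to a binomial set. Fix $\ell$, write $V=V_\ell$, and let $j$ range over the trials outside group $\ell$. Put $\chi_{ji}=\Pr[i\in X_j\mid V,X_j\cap V]$. The binary entropy function satisfies $h(p)\le p\ln w+1/w$. Therefore
$$I(X_j;V,X_j\cap V)=H(X_j\cap V\mid V)\le\frac1G\sum_ih(\Pr[i\in X_j])\le\frac{M\kappa\ln w+|A|/w}G=o(\kappa).$$
Each $X_j$ is $\rho$-spread, so Lemma \ref{spread}(b) gives $\sum_i\E\chi_{ji}^2=o(\kappa)$.

Let $W$ consist of $V$ and all these sets $X_j\cap V$. Then $\Pr[i\in R_\ell\mid W]=\prod_j(1-\chi_{ji})$. Given $V$, the factors are independent and the product has mean $\theta_i$. The variance of a product of independent $[0,1]$-valued variables is at most the sum of their variances. Hence
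$$\sum_i\E\big|\Pr[i\in R_\ell\mid W]-\theta_i\big|\le\Big(|A|\sum_{j,i}\E\chi_{ji}^2\Big)^{1/2}=o(w\kappa).$$
The set $(T_\ell)_{<i}$ is a function of $W$. By Jensen's inequality the same bound holds if, in the $i$-th term, we condition on $(T_\ell)_{<i}$ instead. The label of $i$ is independent of the pair $(R_\ell,(T_\ell)_{<i})$, so
$$\Pr[i\in T_\ell\mid(T_\ell)_{<i}]=f_i\Pr[i\in R_\ell\mid(T_\ell)_{<i}].$$
Recall that $f_i\le1/G$ and $f_i\theta_i\le p_i$. Lemma \ref{marton}, with constant $Y$, now couples $T_\ell$ with a binomial set $\tilde P_\ell$ having probabilities $p_i$, such that
\begin{equation}\label{secondcoupling}
\E|T_\ell\setminus\tilde P_\ell|=o(w\kappa/G).
\end{equation}
We generate $\tilde P_\ell$ from $T_\ell$ and fresh randomness, so that it is independent of $Y_\ell$.

\emph{Step 4: resampling.} Each pair $(\tilde P_\ell,Y_\ell)$ has the law of the pair $(\tilde P,Y)$ in Step 2. For each $\ell$, sample a new group from the coupling of Step 2, conditioned on $(\tilde P,Y)=(\tilde P_\ell,Y_\ell)$. Denote its sets $P$ and $D$ by $P^*_\ell$ and $D^*_\ell$. Each new group has the original law, and its set $Y$ is still $Y_\ell$.

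Consider a point of $A$ that lies in none of the new sets $S_j\cup X_j$. If it is outside $R$, it belongs to some $Y_\ell$, and hence to $D^*_\ell$. If it is in $R$, it belongs to $R\setminus\bigcup_\ell T_\ell$ or to some $T_\ell\setminus P^*_\ell$. We have $\sum_\ell\E|D^*_\ell|=|A|/G$. Together with \eqref{approx}--\eqref{secondcoupling}, this shows that the expected number of such points obeys the bound in the lemma.

Finally, replace each new set $S_j\cup X_j$ by a member of $\ma F'\setminus\{A\}$ containing it, and drop it if there is none. Since $\E|S_j\cup X_j|^2=O(\kappa^2)$, property (T3) and Cauchy--Schwarz bound the expected total size of the dropped sets by $O(w\kappa^{3/4})$. Some outcome gives the required collection.
\end{proof}

\subsection{Weights}

By duality, a set that is hard to cover carries weights on which every trial performs badly. We need the following elementary inequality, proved in the Appendix. With $\beta=u(2-e^{-u})^2$,
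\begin{equation}\label{calculus}
x^2(1-2\ln x)\le\mu_u+\frac{\beta x}{\sqrt\lambda-x}\quad(0\le x\le1),\qquad\text{and}\qquad\frac{\beta^2}{4(\lambda-2)}=c_u.
\end{equation}

\begin{lemma}\label{weights}
For every $A\in\ma F'$ there are a set $Z\subseteq A$ with $|Z|\ge\gamma w\kappa$ and a vector $y\in[0,1]^A$ with the following property. Put $m=y(A)^2/t$ and $\xi_i=y_i/(1+y_i)$. Then $m\le\kappa/2$, and
$$\E\Big[|S|+\lambda\sum_{i\in X}\xi_i^2\Big]<(1-\delta)\kappa+(\lambda-2)m$$
for every trial with $S\subseteq Z$ and $\E|S|\le\kappa-2m$.
\end{lemma}

\begin{proof}
By Lemmas \ref{clean}(c) and \ref{cover}, we have $\sum_i(e^{-w'\nu_i}-w'\sigma_i)_+\ge\delta w\kappa/5$ on the closed convex hull of the profiles. For $z,s\ge0$,
$$(e^{-z}-s)_+=\max_{0\le g\le a\le1}\Big(g\ln\frac{ea}g-gz-as\Big),$$
where the first term is $0$ at $g=0$. Indeed, for fixed $a$ the best choice is $g=ae^{-z}$. The expression is continuous, concave in $(a,g)$ and affine in $(z,s)$. The minimax theorem for compact convex sets therefore gives numbers $0\le g_i\le a_i\le1$ such that every trial satisfies
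$$w'\,\E[a(S)+g(X)]\le\sum_{i\in A}g_i\ln\frac{ea_i}{g_i}-\frac{\delta w\kappa}5.$$
Let $Z$ consist of $\lceil\gamma w\kappa\rceil$ points with the largest $a_i$. Each term of the sum is at most $1$, and $|Z|<\delta w\kappa/5$. Hence
\begin{equation}\label{dual}
w'\,\E[a(S)+g(X)]<\sum_{i\in A\setminus Z}g_i\ln\frac{ea_i}{g_i}.
\end{equation}
The trial $S=X=\emptyset$ shows that the right side is positive, so $v_0=\min_{i\in Z}a_i>0$.

For $v\ge v_0$, put $y_i=0$ on $Z$, and on $A\setminus Z$ put
$$x_i=\sqrt{g_i/v}\in[0,1],\qquad y_i=\frac{x_i}{\sqrt\lambda-x_i}\in[0,1].$$
The resulting $m$ is continuous in $v$ and decreases to $0$. Take the least $v\ge v_0$ with $m\le\kappa/2$.

We have $g_i\ge v\lambda\xi_i^2$ for all $i$, with equality outside $Z$. We also have $a(S)\ge v|S|$ for the trials in the statement. This is clear if $v=v_0$, and otherwise $m=\kappa/2$, which forces $S=\emptyset$. Since $a_i\le v$ outside $Z$, \eqref{dual} and \eqref{calculus} give
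$$\E\Big[|S|+\lambda\sum_{i\in X}\xi_i^2\Big]<\frac1{w'}\sum_{i\in A\setminus Z}x_i^2(1-2\ln x_i)\le\frac{\mu_uN+\beta\sqrt{mt}}{w'}\le\frac{\mu_uN}{w'}+\frac{c_ut}{w'^2}+(\lambda-2)m.$$
The last step is the inequality of arithmetic and geometric means. Now apply \eqref{slack}.
\end{proof}

\subsection{Many pairs with a large overlap}

The last lemma is a weighted counting version of the linear programming bound of McEliece, Rodemich, Rumsey and Welch \cite{MRRW}. As in Navon and Samorodnitsky \cite{NS}, the proof squares an approximate eigenfunction of low degree.

\begin{lemma}\label{lp}
Let $b$ be an integer with $\gamma\kappa\le b\le\kappa$. Let $\ma Y\subseteq[0,1]^t$ consist of at least $w^{2b+\gamma\kappa}$ vectors, each with coordinate sum $\sqrt{bt}$. Suppose that the supports of any two of them share at most $M\kappa$ points. Then at least $e^{-O(\kappa)}|\ma Y|^2$ ordered pairs of distinct $y,y'\in\ma Y$ satisfy
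$$V(y,y'):=\sum_i\frac{y_i}{1+y_i}\cdot\frac{y'_i}{1+y'_i}\ge(1-\gamma)b.$$
\end{lemma}

\begin{proof}
Regard functions of $(y,y')$ as matrices indexed by $\ma Y$, and write $F\succeq F'$ if $F-F'$ is positive semidefinite. All products are entrywise. By Schur's theorem, products of positive semidefinite matrices are positive semidefinite.

Put $p=\sqrt{b/t}$. Lemma \ref{clean}(a) gives $t>\delta w\kappa/4$, so $p=o(1)$. Let $d_i=(y_i-p)(y'_i-p)$ and $d_J=\prod_{i\in J}d_i$. Define
$$e_j=\sum_{|J|=j}d_J,\qquad e_j^{(i)}=\sum_{|J|=j,\ i\notin J}d_J,\qquad U=\sum_iy_iy'_i,\qquad P_j=\sum_iy_iy'_ie_j^{(i)}.$$
All these matrices are positive semidefinite. Substituting $y_iy'_i=d_i+p(y_i+y'_i)-p^2$ and using the coordinate sums, we get
$$P_j=(j+1)e_{j+1}+(b+jp^2)e_j-p\sum_{|J|=j}d_J\sum_{i\in J}(y_i+y'_i).$$
Since $(1-y_i)(1-y'_i)\succeq0$, we have $\sum_{i\in J}(y_i+y'_i)\preceq|J|+U$. Thus for $j\le b$,
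\begin{equation}\label{recurrence}
P_j\succeq(j+1)e_{j+1}+be_j-p(b+U)e_j.
\end{equation}

Next let $a=1+p$ and $0\le\theta<1$. Apply the identity
$$(1-\theta)a^2+\theta zz'-\theta(1-\theta)(a+z)(a+z')=\big((1-\theta)a-\theta z\big)\big((1-\theta)a-\theta z'\big)$$
with $z=y_i-p$ and $z'=y'_i-p$. Since $a\ge1$ and $d_i\succeq0$, it yields
\begin{equation}\label{local}
a^2\Big(1+\frac\theta{1-\theta}d_i\Big)\succeq\theta(1+y_i)(1+y'_i).
\end{equation}

Put $\tau=\gamma/4$ and $\omega_0=1$. For $0\le j\le b$ define
$$\theta_j=\min\Big\{1-\tau,\frac{b-j}{\tau b}\Big\},\qquad\omega_{j+1}=\frac{\theta_j}{1-\theta_j}\,\omega_j,$$
and let $\Phi=\sum_{j=0}^b\omega_je_j$. Note that $\omega_{b+1}=0$ and $0\le\omega_j\le\tau^{-b}$. For every $i$ we have $\Phi=\sum_{j=0}^b(\omega_j+\omega_{j+1}d_i)e_j^{(i)}$. Use this expansion in the $i$-th term of $V\Phi$. By \eqref{local}, \eqref{recurrence} and $\omega_j\theta_j=\omega_{j+1}(1-\theta_j)$,
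$$a^2V\Phi\succeq\sum_{j=0}^b\omega_j\theta_jP_j\succeq\sum_{j=0}^b\big(j(1-\theta_{j-1})+b\theta_j\big)\omega_je_j-p(b+U)\Phi,$$
where the term $j(1-\theta_{j-1})$ is absent for $j=0$.

The coefficient $j(1-\theta_{j-1})+b\theta_j$ is always at least $(1-2\tau)b$. For $j\le(1-\tau)b$ this holds because $\theta_j=1-\tau$. For larger $j$, the bound $\theta_{j-1}-\theta_j\le1/(\tau b)$ makes the coefficient at least $j-1/\tau$. So $W=a^2V+p(b+U)$ satisfies $(W-(1-2\tau)b)\Phi\succeq0$.

Multiply by $\Phi\succeq0$, and average over all ordered pairs $(y,y')$. A positive semidefinite matrix has nonnegative average. Also $\Phi\succeq e_0=1$, so $\E\Phi^2\ge(\E\Phi)^2\ge1$. Hence
\begin{equation}\label{positive}
\E\big[(W-(1-3\tau)b)\Phi^2\big]\ge\tau b.
\end{equation}

On the diagonal, $\sum_id_i\le\sqrt{bt}=O(w\kappa)$, so $0\le e_j\le(\sum_id_i)^j/j!\le w^je^{O(\kappa)}$. There $W=O(w\kappa)$. The diagonal therefore contributes at most $w^{2b+1}e^{O(\kappa)}/|\ma Y|=o(1)$ to \eqref{positive}.

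Off the diagonal, $V\le U\le M\kappa$ and $\sum_i|d_i|\le U+3b$. Hence $W=V+o(\kappa)$ and $|\Phi|\le\tau^{-b}\prod_i(1+|d_i|)=e^{O(\kappa)}$. The quantity averaged in \eqref{positive} is thus at most $0$ when $V<(1-4\tau)b$, and at most $e^{O(\kappa)}$ otherwise. The lemma follows.
\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Theorem \ref{cff}]
For $A\in\ma F'$ let $Z_A$, $y^A$, $\xi^A$ and $m_A$ be given by Lemma \ref{weights}. Call $S\subseteq Z_A$ \emph{good for $A$} if there is a $\rho$-spread random set $X\subseteq A$ such that, in every outcome, $S\cup X$ lies in a member of $\ma F'\setminus\{A\}$ and
$$\sum_{i\in X}(\xi^A_i)^2\ge m_A-5\gamma\kappa.$$
Call the other subsets of $Z_A$ \emph{bad for $A$}.

\emph{Step 1: every member has many bad sets.} Let $S$ be the binomial subset of $Z_A$ with equal probabilities and mean size $(\kappa-2m_A-2\gamma\kappa)_+$. It satisfies (T1). Suppose that it is good with probability at least $1-\kappa^{-1/2}$. Choose $X$ as in the definition when $S$ is good, and let $X=\emptyset$ otherwise. By Lemma \ref{clean}(b) this is a trial, and
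$$\E\Big[|S|+\lambda\sum_{i\in X}(\xi^A_i)^2\Big]\ge\kappa+(\lambda-2)m_A-(2+5\lambda)\gamma\kappa-\lambda\sqrt\kappa.$$
As $(2+5\lambda)\gamma<\delta$, this contradicts Lemma \ref{weights}.

So $S$ is bad with probability more than $\kappa^{-1/2}$. By Chebyshev's inequality, with probability at least $\kappa^{-1/2}/2$ it is bad and has size at most $(\kappa-2m_A-\gamma\kappa)_+$. A particular set of size $s$ occurs with probability at most $(\gamma w)^{-s}$. Hence, for some integer $s$ with
\begin{equation}\label{size}
\kappa-s\ge\max\{2m_A,\gamma\kappa\},
\end{equation}
at least $\kappa^{-2}(\gamma w)^s$ sets of size $s$ are bad for $A$.

\emph{Step 2: one set is bad for many members.} At least $w^\kappa/\kappa^2$ members have the same $s$ and have $m_A$ in a common interval $[m_0,m_0+\gamma\kappa]$. By double counting and \eqref{binom}, some $s$-set $S$ is bad for all members of a subfamily $\ma G$ of these, where
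$$|\ma G|\ge\frac{w^\kappa(\gamma w)^s}{\kappa^4\binom ts}\ge w^{\kappa-s}e^{-O(\kappa)}.$$
Every member of $\ma G$ contains $S$, and $|\ma G|\ge2$ by \eqref{size}. So $m_A>5\gamma\kappa$ for all $A\in\ma G$, since otherwise $X=\emptyset$ would show that $S$ is good for $A$. Put $b=\lfloor m_0-2\gamma\kappa\rfloor$. Then for every $A\in\ma G$,
$$2\gamma\kappa\le m_A-b\le4\gamma\kappa,\qquad\gamma\kappa\le b\le\kappa/2,\qquad|\ma G|\ge w^{2b+3\gamma\kappa}.$$

\emph{Step 3: that set is good for one of them.} Among the sets $T$ of size at most $M\kappa$, choose one that maximizes $|\ma G_T|\rho^{-2|T|}$, and put $\ma H=\ma G_T$. Comparison with the empty set gives $|\ma H|\ge|\ma G|\rho^{2M\kappa}\ge w^{2b+2\gamma\kappa}$. Maximality also gives
\begin{equation}\label{link}
|\ma H_Q|\le\rho^{2|Q|}|\ma H|\qquad\text{if }Q\cap T=\emptyset\text{ and }|T\cup Q|\le M\kappa.
\end{equation}

For $A\in\ma H$, set $y^A$ to zero on $T$ and outside $A$. Its coordinate sum is still at least $\sqrt{m_At}-M\kappa$. This is at least $\sqrt{bt}$, because $\sqrt{m_A}-\sqrt b\ge\gamma\sqrt\kappa$ and $t>\delta w\kappa/4$. Scale the vector down so that its sum is exactly $\sqrt{bt}$. The resulting vectors are distinct, since their supports have more than $M\kappa$ points, and Lemma \ref{lp} applies to them.

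Decreasing $y_i$ decreases $y_i/(1+y_i)$. So each pair $(A,B)$ supplied by that lemma satisfies
$$\sum_{i\in(A\cap B)\setminus T}\frac{(\xi^A_i)^2+(\xi^B_i)^2}2\ge(1-\gamma)b.$$
By symmetry and averaging, there are $A\in\ma H$ and $\ma B\subseteq\ma H\setminus\{A\}$ with $|\ma B|\ge e^{-O(\kappa)}|\ma H|$ such that
$$\sum_{i\in(A\cap B)\setminus T}(\xi^A_i)^2\ge(1-\gamma)b\ge m_A-\tfrac92\gamma\kappa\qquad\text{for all }B\in\ma B.$$

Choose $Q\subseteq A\setminus T$ that maximizes $|\ma B_Q|\rho^{-|Q|}$. Then $\ma B_Q$ is nonempty, so $|T\cup Q|\le M\kappa$ by Lemma \ref{clean}(b). By \eqref{link},
$$e^{-O(\kappa)}|\ma H|\le|\ma B|\le|\ma B_Q|\rho^{-|Q|}\le\rho^{|Q|}|\ma H|.$$
Thus $|Q|=O(\kappa/\ln w)=o(\kappa)$.

Let $B$ be uniform in $\ma B_Q$, and put $X=(A\cap B)\setminus(T\cup Q)$. By the choice of $Q$, the set $X$ is $\rho$-spread. In every outcome we have $S\cup X\subseteq B\ne A$ and
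$$\sum_{i\in X}(\xi^A_i)^2\ge m_A-\tfrac92\gamma\kappa-|Q|\ge m_A-5\gamma\kappa.$$
So $S$ is good for $A$, although $A\in\ma G$. This contradiction proves the first statement of the theorem. The second follows by taking $u=u_0$, $N=t$ and $\epsilon=10^{-3}$.
\end{proof}

\section{Conclusions}

We have reduced the leading constant in the upper bound on the rate of frameproof codes and cover-free families from $2$ to less than $5/16$. The results concern large $w$, and we have not estimated the constants $w_0$ and $K$.

We have not determined the order of magnitude of the rate. For fixed $q$, it still lies between constant multiples of $1/w^2$ and $\ln w/w^2$. There is a concrete obstacle to going much further with upper bounds. A code of relative distance greater than $1-1/w$ is $w$-frameproof. For $q=4w$, the first linear programming bound (see \cite{Aa,MRRW}) limits the rate of such codes to $(1/2+o(1))/w$, which corresponds to the constant $1/8$ in Theorem \ref{small}. Any smaller constant would therefore also improve that bound for error-correcting codes.

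It is natural to ask whether $1/8$ can be reached. The loss in our proof comes from the term $e^{-w'\nu_i}$ in Lemma \ref{cover}, which allows the sets $X$ to overlap as independent sets do. One would like to choose these sets nearly disjoint as well.

\appendix
We prove \eqref{calculus}. Put $\psi(x)=x^2(1-2\ln x)$ with $\psi(0)=0$, and put $y(x)=x/(\sqrt\lambda-x)$. Let $x_0=e^{-u/2}$, so that $\sqrt\lambda=2/x_0$ and $1/e<x_0<1$. The ratio
$$\frac{\psi'(x)}{y'(x)}=\frac4{\sqrt\lambda}(-x\ln x)(\sqrt\lambda-x)^2$$
is log-concave on $(0,1)$ and strictly decreasing on $(1/e,1)$. Its value at $x_0$ is $u(2-x_0^2)^2=\beta$. So the set where it is at least $\beta$ is an interval with right endpoint $x_0$. It follows that $\psi-\beta y$ attains its maximum on $[0,1]$ at $0$ or at $x_0$. The value at $0$ is $0$, and the value at $x_0$ is
$$x_0^2(1+u)-ux_0^2(2-x_0^2)=\mu_u\ge0.$$
Finally, $\lambda-2=2(2-x_0^2)/x_0^2$, so $\beta^2/(4(\lambda-2))=u^2x_0^2(2-x_0^2)^3/8=c_u$.

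\end{document}
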